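\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{pf}{\noindent\underline{\emph{Proof}:} }{\hfill$\square$\medskip}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bD}{\mathbf D}

\title{Classical--Quantum Correspondence\\ for Schlesinger Systems of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

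\begin{document}
\maketitle

\begin{abstract}
Each Painlev\'e equation is the condition for a stationary linear problem to be compatible with the quantized equation at unit Planck constant. We prove this classical--quantum correspondence for Schlesinger systems of arbitrary rank $N$, with any number of poles and generic exponents. The quantum system is the $gl_N$ Knizhnik--Zamolodchikov system at $\kappa=1$ on a product of flag varieties. To every Fuchsian system we attach a non-zero finite-dimensional space of wave functions, which determines its monodromy. The quantum evolution preserves a family of such spaces if and only if the Fuchsian system moves according to the Schlesinger equations. Thus every classical solution produces quantum solutions, through a finite-dimensional Lax pair with rational coefficients. We also identify the space of wave functions with a joint eigenspace of a Gaudin model that has vector representations at the apparent singularities.
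\end{abstract}

\tableofcontents

\section{Introduction}

The sixth Painlev\'e equation is the first of the Schlesinger systems, which govern isomonodromic deformations of Fuchsian equations \cite{Sch,JMU}. This family also contains the Garnier, Fuji--Suzuki, Sasano and matrix Painlev\'e VI systems \cite{Sakai}. It arises from the $N\times N$ linear problems
\begin{equation}\label{lin}
\p_w\Psi=A(w)\Psi,\qquad \p_{z_i}\Psi=\frac{A_i}{z_i-w}\,\Psi,\qquad
A(w)=\sum_{i=1}^n\frac{A_i}{w-z_i},\quad \sum_iA_i=0 .
\end{equation}
Their compatibility conditions are
\begin{equation}\label{schl}
\p_{z_i}A_{i'}=\frac{[A_i,A_{i'}]}{z_i-z_{i'}}\quad(i'\ne i),\qquad
\p_{z_i}A_i=-\sum_{i'\neq i}\frac{[A_i,A_{i'}]}{z_i-z_{i'}} .
\end{equation}
These flows have the Hamiltonians $\sum_{i'\ne i}\tr A_iA_{i'}/(z_i-z_{i'})$. To quantize them, one replaces $A_i$ by a matrix $\hat A_i$ of generators of $gl_N$, acting on functions of a flag $x_i$. As Reshetikhin and Harnad observed \cite{Resh,Har}, the resulting Schr\"odinger equations are the Knizhnik--Zamolodchikov (KZ) equations
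\begin{equation}\label{KZ}
\kappa\,\p_{z_i}F=\hat H_iF,\qquad
\hat H_i=\sum_{i'\ne i}\frac{\tr \hat A_i\hat A_{i'}}{z_i-z_{i'}},\qquad
\sum_i\hat A_iF=0
\end{equation}
for a function $F(x,z)$. The parameter $\kappa$ plays the part of the Planck constant.

Usually a classical solution describes a quantum one only asymptotically. For the Painlev\'e equations there is an exact relation, found by Suleimanov \cite{Sul} and established in the Calogero form by Zabrodin and Zotov \cite{ZZ1}. The equation is the compatibility condition of two scalar problems. The first is stationary and has an apparent singularity. The second is the Schr\"odinger equation of the same system, with Planck constant $1$. In \cite{ZZ2} Zabrodin and Zotov proposed to regard this \emph{classical--quantum correspondence} as a definition of the Painlev\'e equations.

The correspondence has been extended to $2\times2$ Schlesinger systems \cite{Nov} and to Garnier systems with two degrees of freedom, including degenerate ones \cite{NS,Pav}. In rank two, separation of variables turns the KZ equations into the null vector equations of the Virasoro algebra \cite{RT}. The direct analogue of this step fails for $sl_3$ \cite{Rib}. For $N>2$ there are hypergeometric and rational solutions of (\ref{KZ}) \cite{SV,Nag,FV}, which require integrality conditions on the weights. There are also expansions of isomonodromic tau functions in $W_N$ conformal blocks \cite{GIL}. To our knowledge, no construction of solutions of (\ref{KZ}) from a general solution of (\ref{schl}) has been given for $N>2$.

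{\bf The goal of this work} is to prove the correspondence in every rank. From now on $\kappa=1$. The first task is to find the stationary problem. Let $V=W=\CC^N$, where $\hat A_i$ acts on $V$ and $A_i$ acts on $W$. Take $m\in N\ZZ_{\ge0}$ auxiliary points $w_1,\dots,w_m$, and put
\begin{equation}\label{nabla}
\nabla_j=\p_{w_j}-\sum_i\frac{\hat A_i^{(j)}}{w_j-z_i}-\sum_{l\ne j}\frac{1+P_{jl}}{w_j-w_l},\qquad
\Psi_m=\Psi(w_1)\otimes\dots\otimes\Psi(w_m).
\end{equation}
The superscript indicates a factor of $V^{\otimes m}$, and $P_{jl}$ permutes two factors. A \emph{stationary solution of order $m$} is a function $\Phi(w_1,\dots,w_m;x):W^{\otimes m}\to V^{\otimes m}$ with the following properties. It is rational in the $w_j$, with poles only at $w_j=z_i$. It is invariant under the diagonal action of $sl_N$ on $V^{\otimes m}$ and on functions of $x$. It is symmetric under simultaneous permutations of the $w_j$ and of the factors of $V^{\otimes m}$ and $W^{\otimes m}$. Finally,
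\begin{equation}\label{stat}
\boxed{\ \nabla_j\bigl(\Phi\,\Psi_m\bigr)=0,\qquad j=1,\dots,m.\ }
\end{equation}
Equivalently, $\nabla_j\Phi+\Phi A^{(j)}(w_j)=0$. Merging $N$ of the points and removing an explicit factor lowers the order by $N$ (Proposition \ref{contr}). After $m/N$ steps we get a function $F(x)$, and we call $\Phi$ an \emph{extension} of $F$. Let $\cS(z,A)$ be the space of holomorphic germs $F$ at a point $x^0$ that have extensions of all orders.

We fix the conjugacy classes of the $A_i$, and write $\cP$ for the variety of such tuples with zero sum. The classes are subject to two conditions, (G) and (S), stated in Section \ref{sec21}. For $n\ge3$ they hold if the $A_i$ have simple generic eigenvalues, and they allow multiple eigenvalues as well. The highest weights in (\ref{KZ}) are the eigenvalues of the $A_i$, up to integer shifts. The point $x^0$ is taken in the Zariski open dense set of very stable points for $z^0$ (Section \ref{sec22}).

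\begin{theorem}\label{T1}
Assume {\rm(G)} and {\rm(S)}.

{\bf 1.} For every $A\in\cP$ the space $\cS(z^0,A)$ has finite dimension $R\ge1$. If $A$ and $A'$ are not conjugate, then $\cS(z^0,A)\cap\cS(z^0,A')=0$.

{\bf 2.} Let $A(z)\in\cP$ be holomorphic near $z^0$. The KZ equations (\ref{KZ}) with $\kappa=1$ have a non-zero solution, holomorphic near $(x^0,z^0)$, such that
$$F(\,\cdot\,,z)\in\cS(z,A(z))\quad\text{for all }z$$
if and only if $A(z)$ solves the Schlesinger equations (\ref{schl}), up to a $z$-dependent conjugation. In this case each element of $\cS(z^0,A(z^0))$ is the initial value of exactly one such solution.

{\bf 3.} For every solution $A(z)$ of (\ref{schl}) there are $R\times R$ matrices ${\bf U}_\mu$, ${\bf V}_i$, rational in $x$, $z$ and the entries of the $A_i(z)$, such that the linear problems
\begin{equation}\label{lax}
\p_{x_\mu}Y={\bf U}_\mu Y,\qquad \p_{z_i}Y={\bf V}_iY
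\end{equation}
are compatible. The first components of their solutions are exactly the KZ solutions of part 2.
\end{theorem}

The second theorem gives the stationary problem the form that it has for the Painlev\'e equations: an eigenvalue problem with apparent singularities. Reduce the system $\p_w\Psi=A\Psi$ to a scalar operator $L$ of order $N$, with $m$ simple apparent singularities $u_1,\dots,u_m$. Let $\bD$ be Talalaev's operator for the Gaudin model with the flags at the $z_i$ and a copy of $V$ at each $u_k$. Its coefficients are the commuting Hamiltonians.

\begin{theorem}\label{T2}
Assume {\rm(G)} and {\rm(S)}, and fix $(z,A)$. For all large $m\in N\ZZ$ and every admissible reduction $L$ (Section \ref{sec41}), the space $\cS(z,A)$ is isomorphic to the space of $sl_N$-invariant $V^{\otimes m}$-valued germs $\Gamma(x)$ on which the coefficients of $\bD$ act as those of $L$.
\end{theorem}

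In particular, the isomorphism class of this Gaudin eigenspace does not depend on the choice of $L$. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{sec5} from Propositions \ref{toG}, \ref{fromG} and \ref{spec}. We do not treat irregular singularities or resonant exponents, and we do not compute $R$.

Several ideas come from elsewhere. Iorgov, Lisovyy and Teschner showed that degenerate fields have classical monodromy at central charge $1$ \cite{ILT}; see \cite{BGS} for a recent development in rank two. This suggests (\ref{stat}). Gaudin eigenvalue problems give the Hecke eigensheaves of Beilinson and Drinfeld \cite{BD,Fr}, and their versions with apparent singularities are discussed in \cite{Tes}. A relation between such sheaves and conformal blocks at integer $\kappa$ is part of the picture of \cite{FG}. The link between $\bD$ and the KZ equation for one auxiliary point is due to Chervov and Talalaev \cite{CT}. Our proofs use neither conformal field theory nor the Langlands correspondence.

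Section 2 sets up the classical and quantum systems. Section 3 contains the local theory of (\ref{stat}). In Section 4 we pass from (\ref{stat}) to the Gaudin model and back. Section 5 introduces the time evolution. The appendices prove a geometric lemma and a factorization of $\bD$.

\section{The Classical and Quantum Systems}

\subsection{Fuchsian systems}\label{sec21}

Let $N\geq2$. Each $A_i$ is diagonalizable, with eigenvalues $\theta_{ib}$ of multiplicities $N_{ib}$, $b=1,2,\dots$. Put $|\theta_i|=\tr A_i$. We assume that $\cP$ is non-empty. Let $X_i$ be the quotient of $GL_N$ by the lower block triangular subgroup with blocks $N_{i1},N_{i2},\dots$. Set
$$X=X_1\times\dots\times X_n,\qquad d=\dim X-N^2+1 .$$
The two conditions are:
\begin{itemize}
\item[(G)] $\theta_{ib}-\theta_{ib'}\notin\ZZ$ for $b\ne b'$. Moreover, $\sum_{i,b}N'_{ib}\theta_{ib}\notin\ZZ$ whenever $0\le N'_{ib}\le N_{ib}$ are integers and $\sum_bN'_{ib}=N'$ for all $i$, with $0<N'<N$.
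\item[(S)] A generic point of $X$ is fixed only by scalar matrices.
\end{itemize}

\noindent{\bf Remark.} Condition (S) holds for full flags if $n\ge3$. By \cite{Kac} it also holds whenever the multiplicities are coprime, $N_{i1}\ge N_{i2}\ge\dots$, and $\sum_i(N-N_{i1})\ge2N$. These inequalities describe the non-rigid types that Katz's algorithm \cite{Katz} cannot simplify. The four families named in the Introduction are included.

\medskip
Let $\cB$ be the variety of classes of monodromy representations whose local monodromies are conjugate to $e^{2\pi\sqrt{-1}A_i}$. By (G) all of them are irreducible. We use the theorem of Hausel, Letellier and Rodriguez-Villegas \cite{HLR}: \emph{for generic semisimple local monodromies, the variety $\cB$, if non-empty, is smooth and connected, of dimension $(n-2)N^2-\sum N_{ib}^2+2$}. Their genericity is the second part of (G), and the dimension equals $2d$.

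Fix $z$. Each $\rho\in\cB$ defines a bundle of degree zero with a logarithmic connection with exponents $\theta_{ib}$. It comes from $\cP$ exactly when this bundle is trivial, and then $A$ is unique up to conjugation. Non-triviality is a closed analytic condition. So $\cP$ is a $PGL_N$-bundle over the complement of a proper analytic subset of $\cB$. In particular, $\cP$ is a connected manifold. We normalize $\Psi(\infty)=1$.

\subsection{Quantization}\label{sec22}

Choose any numbers $\lambda_{ib}\in\theta_{ib}+\ZZ$ with $\sum_{i,b}N_{ib}\lambda_{ib}=0$, for instance $\lambda_{ib}=\theta_{ib}$. Let $\lambda_i$ be the weight in which $\lambda_{ib}$ is repeated $N_{ib}$ times, and let $|\lambda_i|$ be the sum of its entries. The algebra $gl_N$ acts on the big cell of $X_i$ by first order operators $J^{(i)}_{ac}$. Under this action the polynomials form the dual parabolic Verma module of highest weight $\lambda_i$. Let $x$ be affine coordinates on the product of the big cells, and put
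$$\hat A_i=\sum_{a,c}e_{ac}\otimes J^{(i)}_{ca}.$$
Then $\tr\hat A_i=|\lambda_i|$, and the characteristic identity holds:
\begin{equation}\label{char}
\prod_b(\hat A_i-\vartheta_{ib})=0,\qquad \vartheta_{ib}=\lambda_{ib}-\sum_{b'<b}N_{ib'} .
\end{equation}
Indeed, the tensor product of $V$ with the module has a filtration with one factor for each block $b$. The Casimir operator shows that $\hat A_i$ acts on that factor by $\vartheta_{ib}$.

It is convenient to let $\Phi$ and $\Gamma$ take values in any module $\cM$ over the differential operators in $x$. The word \emph{invariant} always refers to the diagonal $sl_N$. On an invariant element of $V^{\otimes m}\otimes\cM$, the diagonal $e_{ac}$ acts as $\delta_{ac}\,m/N$.

A covector at $x\in X$ is a tuple of matrices $(a_i)$, where $a_i$ maps each member of the flag $x_i$ into the next smaller one. The principal symbol of $\hat A_i$ is $-a_i$. We call $x$ \emph{very stable} for $z$ if the only covector at $x$ such that
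$$\sum_ia_i=0,\qquad a(w)=\sum_i\frac{a_i}{w-z_i}\ \text{ is nilpotent for all }w,$$
is zero. This condition is Zariski open in $(z,x)$. For each $z$ it holds at a generic $x$ (Appendix A).

\section{The Stationary Linear Problem}

\subsection{Local analysis}

The operators $\nabla_j$ commute. Up to a scalar gauge factor, they are KZ operators for $n+m$ points. Hence a solution that vanishes at a point with distinct coordinates vanishes identically.

\begin{lemma}\label{frob}
Consider the equation $\varphi'=(C/t+C_0+C_1t+\dots)\varphi$ in a vector space, where $C$ is annihilated by a polynomial. If $\varphi=t^\alpha(c+O(t))$ is a formal solution with $c\ne0$, then $Cc=\alpha c$. If the roots of the polynomial are simple and distinct modulo $\ZZ$, then formal solutions contain no logarithms.
\end{lemma}
\begin{pf}
The first claim is the lowest order term of the equation. Let $\varphi_q\log^qt+\varphi_{q-1}\log^{q-1}t+\dots$ be a solution with $q\ge1$, with all exponents in one class modulo $\ZZ$. Then $\varphi_q=t^\alpha(c+O(t))$ is a solution. The series $\varphi_{q-1}$ cannot start below $t^\alpha$. Its coefficient $c'$ of $t^\alpha$ satisfies $(C-\alpha)c'=qc$. This is impossible because $C$ is diagonalizable.
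\end{pf}

Put $p=\max(0,\max_{i,b}(\theta_{ib}-\vartheta_{ib}))$ and $\nu_m=m/N+m-N-1$.

\begin{lemma}\label{bounds}
Let $\varphi$ be invariant and rational in $w_j$, with $\nabla_j\varphi+\varphi A^{(j)}(w_j)=0$. Then its finite poles in $w_j$ lie at the $z_i$ and have order at most $p$, and $\varphi=O(w_j^{\nu_m})$ at infinity. This remains true if $z$, $A\in\cP$ and the other $w_l$ depend on nilpotent parameters.
\end{lemma}
\begin{pf}
Apply Lemma \ref{frob}, using $w_j-z_i$ or $w_j-w_l$ as the local coordinate. At $z_i$ the residue is $\varphi\mapsto\hat A_i\varphi-\varphi A_i$. Its eigenvalues are among the $\vartheta_{ib}-\theta_{ib'}$, which are integers only for $b=b'$. At $w_l$ the residue $1+P_{jl}$ has eigenvalues $0$ and $2$. On invariants we have
$$\sum_i\hat A_i^{(j)}+\sum_{l\ne j}P_{jl}=\frac mN-N .$$
So at infinity the equation reads $\varphi'=(\nu_m/w_j+O(w_j^{-2}))\varphi$.
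\end{pf}

\begin{lemma}\label{indep}
If $\Phi$ is rational, $0\ne\tau\in W^{\otimes m}$ and $\Phi\Psi_m\tau=0$, then $\Phi=0$.
\end{lemma}
\begin{pf}
Continue analytically in each variable separately. By Burnside's theorem the images of $\tau$ span $W^{\otimes m}$.
\end{pf}

Suppose the denominator of $\Phi$ is fixed and its degree is bounded. Then Lemma \ref{indep} expresses the coefficients of $\Phi$ linearly through finitely many Taylor coefficients of $\Phi\Psi_m\tau$ at any regular point. An injective matrix has a local holomorphic left inverse, so the lemma also holds with holomorphic parameters.

Let $\sigma_{jl}$ exchange the variables $w_j$ and $w_l$, and put $s_{jl}=P_{jl}\sigma_{jl}$.

\begin{lemma}\label{diag}
Let $T$ be a holomorphic solution of the equations $\nabla_jT=0$.

{\rm(a)} Near a point where only $w_j$ and $w_l$ coincide, $(1+P_{jl})T=0$ on the diagonal. Moreover, $T$ vanishes on the diagonal if and only if $s_{jl}T=T$, and then it vanishes there to second order.

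{\rm(b)} Consider a point where exactly the $N$ variables $w_j$, $j\in I$, coincide. If $s_{jl}T=-T$ for $j,l\in I$ and $T$ vanishes at this point, then $T$ vanishes identically in these variables.
\end{lemma}
\begin{pf}
(a) For $t=w_j-w_l$, the operator $\frac12(\nabla_j-\nabla_l)$ equals $\p_t-(1+P_{jl})/t$ plus regular terms. So the leading term $ct^e$ of a non-zero solution has either $e=0$, $P_{jl}c=-c$, or $e=2$, $P_{jl}c=c$. The first case is excluded if $s_{jl}T=T$. In the second case $T-s_{jl}T$ is a solution of order greater than $2$, hence zero.

(b) Let $T_0$ be the lowest homogeneous term of $T$ in the variables $w_j$, $j\in I$, at the point. Since $P_{jl}T_0=-\sigma_{jl}T_0$, it is annihilated by the Dunkl operators
$$\p_{w_j}+k\sum_{l\in I\setminus j}\frac{1-\sigma_{jl}}{w_j-w_l},\qquad k=-1 .$$
By the theorem of Dunkl, de Jeu and Opdam \cite{DJO}, these operators annihilate a non-constant polynomial only if $k$ is a negative non-integer with denominator at most $N$. So $T_0$ is constant.
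\end{pf}

\subsection{Merging the auxiliary points}

Let $\omega$ denote the antisymmetrization of $e_1\otimes\dots\otimes e_N$, in $V^{\otimes N}$ or in $W^{\otimes N}$.

\begin{prop}\label{contr}
Let $\Phi$ be a stationary solution of order $m\ge N$. The formula
\begin{equation}\label{flat}
\Phi(w_1,\dots,w_{m-N},w,\dots,w)(\tau\otimes\omega)=
\prod_i(w-z_i)^{|\lambda_i|-|\theta_i|}\prod_{l\le m-N}(w-w_l)^{N+1}\;\Phi^\flat\tau\otimes\omega
\end{equation}
defines a stationary solution $\Phi^\flat(w_1,\dots,w_{m-N})$ of order $m-N$. The map $\Phi\mapsto\Phi^\flat$ is injective.
\end{prop}
\begin{pf}
By Lemma \ref{diag}(a), the left-hand side is antisymmetric in the last $N$ factors of $V^{\otimes m}$. Add the equations (\ref{stat}) for these $N$ points. Their mutual poles cancel. On $\Lambda^N$ the sums of $\hat A_i^{(j)}$, $A_i^{(j)}$ and $1+P_{jl}$ over these points become $|\lambda_i|$, $|\theta_i|$ and $N+1$. This gives the dependence on $w$ in (\ref{flat}).

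In the equation for a remaining point $w_l$, the merged points contribute $(N+1)/(w_l-w)$. The scalar factor in (\ref{flat}) cancels this term. Since $\Phi^\flat$ does not depend on $w$, its poles lie only at the $z_i$. Invariance and symmetry are inherited.

If $\Phi^\flat=0$, then $\Phi\Psi_m(\tau\otimes\omega)=0$ by Lemma \ref{diag}(b). So $\Phi=0$ by Lemma \ref{indep}.
\end{pf}

Thus a germ $F$ has at most one extension of each order. If $\cS_m(z,A)$ is the space of germs with an extension of order $m$, then
\begin{equation}\label{chain}
\cS_N\supset\cS_{2N}\supset\dots,\qquad \cS=\bigcap_m\cS_m .
\end{equation}

\begin{prop}\label{faith}
If $\cS_N(z,A)\cap\cS_N(z,A')\ne0$, then $A$ and $A'$ are conjugate.
\end{prop}
\begin{pf}
Let $\Phi$ and $\Phi'$ extend the same $F\ne0$. Consider the solutions $\Phi\Psi_N\omega$ and $\Phi'\Psi'_N\omega$. Both equal $\prod_i(w-z_i)^{|\lambda_i|}F\omega$ on the main diagonal, so they coincide by Lemma \ref{diag}(b). The continuations of this non-zero function in $w_1$ span a representation of the fundamental group. It is a sum of copies of the monodromy of $A$, and also of that of $A'$. So the two monodromies are equivalent.
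\end{pf}

\section{Apparent Singularities and the Gaudin Model}

\subsection{Scalar equations}\label{sec41}

Let $\rho\in\cB$ and $m\in N\ZZ_{>0}$. Consider row vectors $y(w)\in W^*$ that are holomorphic and multivalued on $\CC\setminus\{z_i\}$, with monodromy $\rho$. Let $\cY_m(\rho)$ consist of those for which
\begin{equation}\label{growth}
y\,v=O\bigl((w-z_i)^{\vartheta_{ib}+N-N_{ib}}\bigr),\qquad y=O(w^{m/N+N-1}).
\end{equation}
The first condition is imposed at $z_i$, for $v$ in the $b$-th eigenspace of the local monodromy. The second is imposed at infinity. If $\rho$ comes from $A$, then $y$ is a rational row vector times $\Psi$.

By (\ref{growth}), the Wronskian of the components of $y$ is $\prod_i(w-z_i)^{|\lambda_i|}$ times a polynomial of degree at most $m$. We call $y$ \emph{admissible} if this polynomial has $m$ simple roots $u_1,\dots,u_m$, all different from the $z_i$. The monic operator $L=L_y$ of order $N$ that annihilates $y$ is then an \emph{admissible reduction}. Its exponents are:
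\begin{equation}\label{exps}
\begin{array}{ll}
\text{at }z_i:&\vartheta_{ib}+N-N_{ib},\ \dots,\ \vartheta_{ib}+N-1\quad\text{for each }b;\\
\text{at }u_k:&0,\ 1,\ \dots,\ N-2,\ N;\\
\text{at }\infty\text{ (powers of }w):&m/N,\ \dots,\ m/N+N-1 .
\end{array}
\end{equation}

\begin{lemma}\label{dimY}
There is $m_0$, independent of $z$ and $\rho$, such that for $m\ge m_0$ we have $\dim\cY_m(\rho)=m-d+1$, and a generic $y\in\cY_m(\rho)$ is admissible. Every $y$ extends holomorphically when $(z,\rho)$ varies.
\end{lemma}
\begin{pf}
The space $\cY_m$ consists of the sections of a vector bundle on $\mathbb P^1$ of degree
$$m+N(N-1)-\sum_{i,b}N_{ib}(\vartheta_{ib}+N-N_{ib})=m+N(N-1)-\dim X=m-d-N+1 .$$
This bundle has an irreducible logarithmic connection with at most $n+1$ poles. Consecutive degrees in its splitting therefore differ by at most $n-1$; otherwise the first summands would form an invariant subbundle. So for large $m$ the first cohomology vanishes, and sections have arbitrary $N$-jets at any one point. This gives the dimension and the holomorphic extension.

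A double zero of the Wronskian at a given point is a condition of codimension two on the $N$-jet. So a generic $y$ has no double zeros. At $z_i$ and at infinity, having the exponents (\ref{exps}) is a non-empty open condition on the jet.
\end{pf}

Let $y$ be admissible. Fix a branch of $y$ in a simply connected domain that contains the $u_k$. Define $v_k\in W$ by
$$y\,v_k=\frac{(w-u_k)^N}{N!}+\dots$$
Define a column $\eta(w)\in W$ by $y^{(j)}\eta=\delta_{j,N-1}$ for $0\le j<N$. Then $\eta,\eta',\dots,\eta^{(N-1)}$ form a basis at regular points, and
\begin{equation}\label{dual}
y\,\eta^{(j)}=(-1)^{N-1}\delta_{j,N-1}\qquad(0\le j<N).
\end{equation}
Choose a basis in which the components of $y$ have distinct exponents $e_\alpha$. By Cramer's rule, the components of $\eta$ have the exponents $N-1-e_\alpha$. Hence:
\begin{itemize}
\item at $z_i$, the component of $\eta$ in the $b$-th eigenspace is $O((w-z_i)^{-\vartheta_{ib}})$;
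\item at $u_k$, we have $\eta=g(w)v_k+O(w-u_k)$, where the scalar $g$ has a simple pole;
\item at infinity, $\eta=O(w^{N-1-m/N})$.
\end{itemize}

\subsection{The Gaudin Hamiltonians}

Put a copy of $V$ at each of $m$ distinct points $u_k\ne z_i$. For a further auxiliary copy of $V$, labelled $j$, set
$$M^{(j)}=\p_w-\sum_i\frac{\hat A_i^{(j)}}{w-z_i}-\sum_k\frac{P_{j,u_k}}{w-u_k}.$$
Talalaev's operator $\bD=\p_w^N+\sum_{s=1}^ND_s(w)\p_w^{N-s}$ is defined by
\begin{equation}\label{Tal}
M^{(1)}\cdots M^{(N)}(\omega\otimes f)=\omega\otimes\bD f
\end{equation}
(see Appendix B). We use three facts about it.

First, the operators $D_s(w)$ commute with each other and with the diagonal $gl_N$ \cite{Tal,MTV}.

Second, $D_s(w)$ has order at most $s$ in $x$. Its symbol of order $s$ is a scalar, equal up to sign to the $s$-th coefficient of the characteristic polynomial of $a(w)$. This is immediate from (\ref{Tal}).

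Third, $D_s$ has poles of order at most $s$ and is $O(w^{-s})$ at infinity. The leading coefficients are the Capelli elements. At a point with highest weight $\mu$, they give the indicial polynomial $\prod_{a=1}^N(\alpha-\mu_a-N+a)$. At infinity this applies to the diagonal action, with $\mu_a=m/N$ on invariants. The resulting exponents are exactly (\ref{exps}).

For $L=\p_w^N+\sum_s\ell_s(w)\p_w^{N-s}$, the \emph{eigenvalue problem} is
\begin{equation}\label{gaudin}
\boxed{\ D_s(w)\Gamma=\ell_s(w)\Gamma\quad(s=1,\dots,N),\qquad \Gamma\in V^{\otimes m}\otimes\cM\ \text{ invariant}.\ }
\end{equation}
At a very stable point, the symbols of these equations and of the invariance conditions have no common zero except $a=0$.

We need one more identity. Let the copy of $V$ at $u_k$ serve as the auxiliary space for the other points:
$$M_k=\p_w-\sum_i\frac{\hat A_i^{(k)}}{w-z_i}-\sum_{l\ne k}\frac{P_{kl}}{w-u_l}.$$

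\begin{lemma}\label{fact}
There is an operator $M_k^{\rm adj}=\p_w^{N-1}+\dots$, commuting with the diagonal $gl_N$, such that
\begin{equation}\label{factor}
\bD=(w-u_k)\,M_k\,(w-u_k)^{-1}M_k^{\rm adj}.
\end{equation}
Its coefficient of $\p_w^{N-1-s}$ is rational in $w$ and regular at $u_k$, and has a pole of order at most $s$ at each other $u_l$.
\end{lemma}

The proof is in Appendix B. Suppose $\Gamma$ solves (\ref{gaudin}), and $f$ is a scalar solution of $Lf=0$. Then (\ref{factor}) gives
\begin{equation}\label{Sf}
M_kS_f=0,\qquad S_f=(w-u_k)^{-1}M_k^{\rm adj}(f\,\Gamma).
\end{equation}
If $f=(w-u_k)^N/N!+\dots$, then $S_f(u_k)=\Gamma$.

\subsection{From stationary solutions to eigenvectors}

\begin{prop}\label{toG}
Let $y\in\cY_m$ be admissible for the monodromy of $A$. Every stationary solution $\Phi$ of order $m+N$ determines a solution $\Gamma$ of (\ref{gaudin}) with $L=L_y$. The map $\Phi\mapsto\Gamma$ is linear and injective.
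\end{prop}
\begin{pf}
Put the last $m$ points at $u_1,\dots,u_m$. For $\tau\in W^{\otimes N}$ set
$$\hat S\tau=\prod_{j\le N,\;k\le m}(w_j-u_k)^{-1}\;\bigl(\Phi\Psi_{m+N}\bigr)(w_1,\dots,w_N,u_1,\dots,u_m)\,(\tau\otimes v_1\otimes\dots\otimes v_m).$$
This function satisfies
\begin{equation}\label{hatS}
M^{(j)}(w_j)\hat S=\sum_{l\le N,\ l\ne j}\frac{1+P_{jl}}{w_j-w_l}\,\hat S,\qquad j=1,\dots,N.
\end{equation}

\emph{Step 1: inserting $\eta(w_j)$ in the $j$-th factor of $\tau$ gives a polynomial in $w_j$ of degree at most $N-1$.} The result is single-valued in $w_j$. Near $z_i$, Lemma \ref{frob} and (\ref{char}) show that $\hat S$ is $O((w_j-z_i)^{\vartheta_{ib}})$ on the $b$-th eigenspace. So there is no pole at $z_i$.

Near $u_k$, the solution with $v_k$ in both factors $j$ and $N+k$ is symmetric. By Lemma \ref{diag}(a) it has a double zero. This cancels both the pole of $\eta$ and the factor $(w_j-u_k)^{-1}$.

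At infinity, Lemma \ref{bounds} gives $\hat S=O(w_j^{m/N})$, while $\eta=O(w_j^{N-1-m/N})$.

\emph{Step 2: definition of $\Gamma$.} If $\eta$ is inserted in two factors, the result vanishes on their diagonal, by Lemma \ref{diag}(a). Let $\Delta(w_1,\dots,w_N)=\prod_{j<l}(w_l-w_j)$. By Step 1 and symmetry,
\begin{equation}\label{defG}
\hat S\bigl(\eta(w_1)\otimes\dots\otimes\eta(w_N)\bigr)=\Delta(w_1,\dots,w_N)\;\omega\otimes\Gamma ,
\end{equation}
where $\Gamma$ is invariant and independent of the $w_j$.

Suppose $\Gamma=0$. Applying the operators of (\ref{hatS}) to (\ref{defG}) replaces $\eta$ by its derivatives, so $\hat S=0$. Then $\Phi\Psi_{m+N}(\tau\otimes v_1\otimes\dots\otimes v_m)$ vanishes at a point with distinct coordinates, hence identically. By Lemma \ref{indep}, $\Phi=0$.

\emph{Step 3: a chain of first order equations.} Leave the first factor free, and put
$$h=\Delta(w_2,\dots,w_N)^{-1}\,\hat S\bigl(\,\cdot\,\otimes\eta(w_2)\otimes\dots\otimes\eta(w_N)\bigr).$$
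It is antisymmetric under $s_{jl}$ for $j,l\geq2$, and has degree at most one in each of $w_2,\dots,w_N$. With $w=w_1$, write
$$h=\sum_{I\subset\{2,\dots,N\}}h_I(w)\prod_{j\in I}(w_j-w).$$
The function $h$ satisfies (\ref{hatS}) for $j=1$. The residues of this equation give $P_{1j}h_I=-h_I$ for $j\notin I$. The equation then becomes
$$M^{(1)}h_I=-\sum_{j\ge2,\ j\notin I}P_{1j}\,h_{I\cup j}.$$
Let $h_q=h_{\{q+1,\dots,N\}}$, which is antisymmetric in the factors $1,\dots,q$. For $I=\{q+1,\dots,N\}$ and $2\le j<q$ we have $h_{I\cup j}=-P_{jq}h_{q-1}$. Therefore
$$P_{1j}h_{I\cup j}=-P_{1q}P_{1j}h_{q-1}=P_{1q}h_{q-1}.$$
So all $q-1$ terms of the sum are equal. Multiplying by $P_{1q}$, we obtain
\begin{equation}\label{chainh}
M^{(q)}h_q=(q-1)h_{q-1}\quad(2\le q\le N),\qquad M^{(1)}h_1=0 .
\end{equation}

\emph{Step 4: the eigenvalue equation.} By (\ref{defG}), $h_1\eta=\omega\otimes\Gamma$, and $h_q\eta=0$ for $q\ge2$. If $h_q\eta^{(j)}=0$, then (\ref{chainh}) gives $h_q\eta^{(j+1)}=-(q-1)h_{q-1}\eta^{(j)}$. By induction,
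$$h_q\eta^{(j)}=0\quad(j\le q-2),\qquad h_q\eta^{(q-1)}=(-1)^{q-1}(q-1)!\;\omega\otimes\Gamma .$$
Comparison with (\ref{dual}) shows that $h_N=(N-1)!\,y\;\omega\otimes\Gamma$. Now (\ref{chainh}) and (\ref{Tal}) give $\bD(y\Gamma)=0$. The operator $\bD-L$ has order less than $N$, and $y$ has $N$ independent components. This proves (\ref{gaudin}).
\end{pf}

The same proof applies when $z$, $A$ and $y$ depend holomorphically on parameters and $\cM$ is a module over the functions of these parameters.

\subsection{From eigenvectors to stationary solutions}

\begin{prop}\label{fromG}
Let $y\in\cY_m$ be admissible for the monodromy of $A$, and let $\Gamma$ solve (\ref{gaudin}) with $L=L_y$. There is a unique stationary solution $\Phi$ of order $m$ such that
$$(\Phi\Psi_m)(u_1,\dots,u_m)\,(v_1\otimes\dots\otimes v_m)=\Gamma .$$
\end{prop}
\begin{pf}
Let $\tilde S$ be the formal power series at $(u_1,\dots,u_m)$ that solves all the equations $\nabla_j\tilde S=0$ and has the constant term $\Gamma$. It is invariant. We show that $\tilde S=\Phi\Psi_m(v_1\otimes\dots\otimes v_m)$. Uniqueness then follows from Lemma \ref{indep}.

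\emph{Step 1: one variable.} Fix $k$, and put $w_l=u_l$ for $l\ne k$. Then $\nabla_k=g_kM_kg_k^{-1}$, where $g_k(w)=\prod_{l\ne k}(w-u_l)/(u_k-u_l)$. Recall that $y$ is a rational row vector times $\Psi$. So the function (\ref{Sf}) satisfies
\begin{equation}\label{phik}
g_k(w)\,S_{yv}(w)=\varphi_k(w)\Psi(w)v\qquad(v\in W)
\end{equation}
with a rational $\varphi_k$. For $v=v_k$ this solution equals $\Gamma$ at $u_k$. Hence it is the restriction of $\tilde S$.

\emph{Step 2: all variables.} Expand $\tilde S$ in the variables $w_l-u_l$, $l\ne k$. Each coefficient is obtained from the restriction by operators that are rational in $w_k$ and do not contain $\p_{w_k}$. Therefore $\tilde S=\varphi\,\Psi(w_k)v_k$, where $\varphi$ is a series in these variables with coefficients rational in $w_k$.

By Lemma \ref{indep} in one variable, $\varphi$ is invariant and $\nabla_k\varphi+\varphi A(w_k)=0$. Apply Lemma \ref{bounds} modulo any power of the variables $w_l-u_l$. It shows that, as a function of $w_k$, the series $\tilde S$ lies in the finite-dimensional space $E_k$ spanned by
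$$w_k^q\,\prod_i(w_k-z_i)^{-p}\,\bigl(\Psi(w_k)v_k\bigr)_\alpha,\qquad 0\le q\le np+\nu_m,\quad 1\le\alpha\le N .$$
Choose a projector onto $E_k$ that involves finitely many Taylor coefficients. All $m$ projectors fix $\tilde S$, so $\tilde S\in E_1\otimes\dots\otimes E_m\otimes V^{\otimes m}\otimes\cM$. This gives a rational $\Phi$ with poles only at the $z_i$. By Lemma \ref{indep}, it is invariant and satisfies (\ref{stat}).

\emph{Step 3: symmetry.} Fix $l\ne k$. Let $\tau$ be the tensor $v_1\otimes\dots\otimes v_m$ with $v_k$ replaced by $v_l$, and let $T=\Phi\Psi_m\tau$. When $w_j=u_j$ for all $j\ne k$, the function $T$ is given by (\ref{phik}) with $v=v_l$.

The function $yv_l$ vanishes to order $N$ at $u_l$. By the pole bounds of Lemma \ref{fact}, $S_{yv_l}$ vanishes at $u_l$. So $T$ vanishes at one point of the diagonal $w_k=w_l$. Along this diagonal, $T$ solves the regular first order system given by $\nabla_k+\nabla_l$ and the other $\nabla_j$. Hence $T$ vanishes on the diagonal, and $s_{kl}T=T$ by Lemma \ref{diag}(a). The tensor $\tau$ is symmetric in the factors $k$ and $l$. So Lemma \ref{indep} shows that $\Phi$ is symmetric under their exchange.
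\end{pf}

\subsection{The spectrum}

It remains to show that (\ref{gaudin}) has solutions. We do this first for an open set of monodromy data.

\begin{prop}\label{spec}
Fix $z$ and $m\ge m_0$. There is a non-empty open subset of $\cB$ such that, for each $\rho$ in it, the problem (\ref{gaudin}) has a non-zero holomorphic solution near some point $x$, with $L=L_y$ for some admissible $y\in\cY_m(\rho)$.
\end{prop}
\begin{pf}
\emph{Step 1: the spectrum has dimension at least $m+d$.} Choose finitely many points $w_*\neq z_i$, enough to recover the rational functions $D_s(w)$ from their values. Denote these values by $\beta=(\beta_1,\beta_2,\dots)$. Let $\cU$ be the affine variety of configurations $u$ that avoid the $z_i$ and the $w_*$.

Let $\cH$ be the module over $\CC[\cU]\otimes\CC(x)[\p_x]$ generated by the components of $\Gamma$, subject only to invariance. The substitutions $\Gamma\mapsto\beta_q\Gamma$ define commuting endomorphisms of $\cH$. On the associated graded module for the order filtration, they act by their scalar symbols. A generic $x$ is very stable. Hence $\cH$ is finitely generated over $\CC(x)\otimes\CC[\cU][\beta]$.

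The annihilator of $\cH$ in this ring is stable under $\p_x$. It is therefore generated by an ideal of $\CC[\cU][\beta]$, which defines a variety $Z$ over $\cU$. By Nakayama's lemma, $Z$ is the set of points where the fibre of $\cH$ is non-zero. Such a fibre has finite dimension over $\CC(x)$, so it has holomorphic solutions near a generic $x$. Thus each point of $Z$ gives an operator $L$ and a non-zero solution $\Gamma$ of (\ref{gaudin}).

Fix $u$. By (S) and the Frobenius theorem, an invariant $\Gamma$ can be prescribed freely on a $d$-dimensional transversal to a generic orbit. So the part of $\cH_u$ of order at most $q$ has dimension $N^m\binom{q+d}{d}$ over $\CC(x)$. This part is spanned by polynomials in $\beta$ of degree at most $q$, applied to finitely many generators. Hence the support of $\cH_u$ has dimension at least $d$. It follows that $\dim Z\ge m+d$.

\emph{Step 2: each such $L$ is an admissible reduction.} The operator $L$ is Fuchsian, with the exponents (\ref{exps}). Its monodromy is irreducible, since an invariant subspace would violate (G).

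The map $f\mapsto S_f$ of (\ref{Sf}) is non-zero and commutes with analytic continuation. So it is injective. Apply Lemma \ref{frob} to the equation $M_kS_f=0$. The residue is zero at $u_k$, satisfies (\ref{char}) at $z_i$, and is a scalar on invariants at infinity. Thus no logarithms occur at these points.

Since $k$ is arbitrary, the monodromy of $L$ is trivial at every $u_k$ and at infinity. It is semisimple at the $z_i$. Hence it defines a point $\rho\in\cB$. By (\ref{exps}), $L=L_y$ with an admissible $y\in\cY_m(\rho)$.

\emph{Step 3.} The monodromy map $Z\to\cB$ is holomorphic. The operator $L$ determines its point of $Z$ up to the order of the $u_k$, and $L_y$ does not change when $y$ is rescaled. So by Lemma \ref{dimY} the fibres have dimension at most $m-d$. On a component of maximal dimension, the generic rank of the map is therefore at least $2d=\dim\cB$. Its image contains an open set.
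\end{pf}

\section{Compatibility with the Quantum Evolution}\label{sec5}

\subsection{The stationary problem has finite non-zero rank}

Let $(z,A)$ depend holomorphically on a point of a complex manifold $B$. Let $\cO$ be the sheaf of holomorphic functions of this point and of $x$, and put $\cD=\cO[\p_x]$. By Lemma \ref{bounds}, every stationary solution has the form
\begin{equation}\label{Q}
\Phi=Q(w_1,\dots,w_m)\prod_{i,j}(w_j-z_i)^{-p},\qquad \deg_{w_j}Q\le np+\nu_m .
\end{equation}
Invariance, symmetry and (\ref{stat}) amount to finitely many linear relations over $\cD$ between the coefficients of $Q$. Let $\cN_m$ be the $\cD$-module with these generators and relations. It carries a universal stationary solution. Its homomorphisms to $\cM$ are the stationary solutions with values in $\cM$.

\begin{prop}\label{coh}
Let $m\ge m_0+N$. Over the very stable locus, $\cN_m$ is coherent over $\cO$, and all its fibres are non-zero. In particular, $0<\dim\cS_m(z,A)<\infty$ for all $z$ and $A\in\cP$.
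\end{prop}
\begin{pf}
Locally on $B$, choose a holomorphic family of admissible $y\in\cY_{m-N}$ by Lemma \ref{dimY}. Proposition \ref{toG}, applied to the universal solution, gives a solution $\Gamma$ of (\ref{gaudin}) with values in $\cN_m$. The injectivity in that proposition, applied to $\cN_m/\cD\Gamma$, shows that $\Gamma$ generates $\cN_m$. At a very stable point the symbols of the equations for $\Gamma$ have only the trivial common zero. So $\cN_m$ is finitely generated over $\cO$ there, hence coherent.

For fixed $(z,A)$ we get a vector bundle with a flat connection on the connected set of very stable points. Its fibre at $x^0$ is dual to $\cS_m(z,A)$.

Now fix $z$ and take $B=\cP$. The support of $\cN_m$ is a closed analytic subset of a connected manifold. By Propositions \ref{spec} and \ref{fromG}, and the density of the image of $\cP$ in $\cB$, it contains an open set. So it is the whole manifold.
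\end{pf}

\subsection{Time evolution}

The KZ operators for the points $z_i$, in the presence of the auxiliary points, are
$$K_i=\p_{z_i}-\hat H_i-\sum_j\frac{\hat A_i^{(j)}}{z_i-w_j}.$$
They commute with each other and with the $\nabla_j$. Let $A(z)$ solve (\ref{schl}) in a domain $B$. By (\ref{lin}), the equation $K_i(\Phi\Psi_m)=0$ reads
\begin{equation}\label{evol}
\boxed{\ \p_{z_i}\Phi=\hat H_i\Phi+\sum_{j=1}^m\frac{\hat A_i^{(j)}\Phi-\Phi A_i^{(j)}}{z_i-w_j}.\ }
\end{equation}

\begin{prop}\label{conn}
Equations (\ref{evol}) define a flat connection on $\cN_m$ in the variables $z$, which commutes with $\p_x$. If $\Phi$ satisfies (\ref{evol}), then so does $\Phi^\flat$.
\end{prop}
\begin{pf}
Let $\Phi$ be the universal solution, and let $\Phi_1$ be the right-hand side of (\ref{evol}). Let $\varepsilon^2=0$. Shift $z_i$ by $\varepsilon$, and $A$ by $\varepsilon\,\p_{z_i}A$. Since $[K_i,\nabla_j]=0$, the function $\Phi+\varepsilon\Phi_1$ is a stationary solution for the shifted data, with values in $\cN_m[\varepsilon]$.

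By Lemma \ref{bounds} it again has the form (\ref{Q}), with the shifted $z_i$ and a numerator $Q+\varepsilon Q_1$. This numerator satisfies the shifted relations. Their terms linear in $\varepsilon$ say that the rule $\p_{z_i}Q=Q_1$ preserves the relations of $\cN_m$. The resulting derivations commute because the $K_i$ do.

When $N$ points merge at $w$, their terms in (\ref{evol}) add up to $(|\lambda_i|-|\theta_i|)/(z_i-w)$. This is the logarithmic $z_i$-derivative of the scalar factor in (\ref{flat}).
\end{pf}

For $m=0$, equation (\ref{evol}) is the KZ equation with $\kappa=1$.

\subsection{Proofs of the theorems}

\noindent\underline{\emph{Proof of Theorem \ref{T1}}:}
{\bf 1.} By Proposition \ref{coh}, the terms of the chain (\ref{chain}) are non-zero, and are finite-dimensional from some point on. So the chain stabilizes at a non-zero space. The second claim is Proposition \ref{faith}.

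{\bf 2.} The KZ equations determine all $z$-derivatives of $F$ at $z^0$ from $F(\,\cdot\,,z^0)$. So a holomorphic solution is determined by its value at any one time.

Let $A(z)$ solve (\ref{schl}). Fix a polydisc around $(x^0,z^0)$ inside the very stable locus. For large $m$, Propositions \ref{coh} and \ref{conn} make $\cN_m$ a coherent sheaf with a flat connection in all the variables $(x,z)$. It is therefore a flat vector bundle. Hence each element of $\cS_m(z^0,A(z^0))$ is the initial value of a KZ solution on the polydisc that stays in $\cS_m(z,A(z))$. By uniqueness this solution does not depend on $m$. So an initial value in $\cS$ gives a solution that stays in $\cS$. Conjugating $A(z)$ does not change $\cS(z,A(z))$.

Conversely, let $F\ne0$ be a KZ solution with $F(\,\cdot\,,z)\in\cS(z,A(z))$. By uniqueness, $F(\,\cdot\,,z)\ne0$ for every $z$. Let $\tilde A(z)$ be the solution of (\ref{schl}) with $\tilde A(z^0)=A(z^0)$. By what we have just proved, $F(\,\cdot\,,z)\in\cS(z,\tilde A(z))$ as well. By part 1, $A(z)$ is conjugate to $\tilde A(z)$.

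{\bf 3.} Take $m$ so large that $\cS_m=\cS$ at $z^0$. Then $\cN_m$ has rank $R$. Let $\mathbb K$ be the field generated by $x$, $z$ and the entries of the $A_i(z)$. By (\ref{schl}) it is closed under differentiation.

The relations of $\cN_m$ and the connection (\ref{evol}) are defined over $\mathbb K$. So they define a vector space over $\mathbb K$ with a flat connection. Its dimension is $R$, as one sees by extending scalars to meromorphic germs. The function $F$ obtained from the universal $\Phi$ is a non-zero element of this space. Complete it to a basis $Y_1=F,Y_2,\dots,Y_R$. The connection matrices in this basis give (\ref{lax}).
\hfill$\square$

\medskip
\noindent\underline{\emph{Proof of Theorem \ref{T2}}:}
Let $\mathcal G$ be the space of holomorphic germs at $x^0$ that solve (\ref{gaudin}). Propositions \ref{toG} and \ref{fromG}, together with Proposition \ref{contr}, give injective linear maps
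$$\cS_{m+N}(z,A)\longrightarrow\mathcal G\longrightarrow\cS_m(z,A).$$
For large $m$ both ends equal the finite-dimensional space $\cS(z,A)$. So both maps are isomorphisms.
\hfill$\square$

\section*{Appendix A: Very Stable Points}
\addcontentsline{toc}{section}{Appendix A: Very Stable Points}

We show that very stable points exist for every $z$. The argument is the parabolic form of the isotropy of the global nilpotent cone, due to Laumon and Ginzburg \cite{Lau,Gin}.

The covectors with $\sum a_i=0$ and nilpotent $a(w)$ form a closed cone in $T^*X$. The projection of its projectivization is closed, also when $z$ varies. Suppose that this projection is all of $X$. Then the cone contains a smooth locally closed subvariety $C$, \'etale over $X$, on which $a\ne0$.

After shrinking $C$, the kernels of the powers of $a(w)$ extend to a flag $\cF(w)$ of subbundles of the trivial bundle on $\mathbb P^1\times C$. We may also assume that the relative position of the flags $\cF(z_i)$ and $x_i$ is constant on $C$. The matrix $a(w)$ strictly lowers $\cF(w)$, and $a_i$ strictly lowers $\cF(z_i)$.

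Let $\xi$ be a tangent vector to $C$. The variation of $\cF$ along $\xi$ is a holomorphic section $\Xi(w)$ of $\operatorname{End}V$ modulo the stabilizer of $\cF(w)$. So the form $\tr(a(w)\Xi(w))\,dw$ is well defined. Its poles are simple and lie only at the $z_i$.

The pair $(\cF(z_i),x_i)$ stays in one $GL_N$-orbit. Its variation is therefore induced by a single matrix $\Xi_i$, and the residue at $z_i$ is $\tr a_i\Xi_i$. The sum of the residues is the value of the covector $a$ on the image of $\xi$ in $TX$. This sum is zero for every $\xi$. Hence $a=0$, a contradiction.

\section*{Appendix B: Factorization of Talalaev's Operator}
\addcontentsline{toc}{section}{Appendix B: Factorization of Talalaev's Operator}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Consider any finite set of points $\zeta$ carrying representations of $gl_N$. Let $\Omega_{j\zeta}$ be the corresponding residues in the auxiliary spaces $j=1,\dots,N$, and put $\mathsf M_j=\p_w-\sum_\zeta\Omega_{j\zeta}/(w-\zeta)$. The relation $[\Omega_{1\zeta},\Omega_{2\zeta}]=(\Omega_{2\zeta}-\Omega_{1\zeta})P_{12}$ gives
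\begin{equation}\label{manin}
[\mathsf M_1,\mathsf M_2]=\sum_\zeta\frac{\Omega_{2\zeta}-\Omega_{1\zeta}}{(w-\zeta)^2}\,(1+P_{12}).
\end{equation}
So on tensors antisymmetric in the factors $j\in I$, the product $\mathsf M_I=\prod_{j\in I}\mathsf M_j$ is independent of the order and preserves the antisymmetry. This is the Manin property \cite{CFR}, and it justifies (\ref{Tal}).

Now let $\zeta$ run over all the points except $u_k$, and let $\bD_0$ be the corresponding Talalaev operator. Write $\omega=\sum_ce_c\otimes\omega_c$. Define a matrix of operators $\mathsf M^{\rm adj}$ by
$$\mathsf M_2\cdots\mathsf M_N(\omega\otimes f)=\sum_{a,c}e_a\otimes\omega_c\otimes\mathsf M^{\rm adj}_{ac}f .$$
Applying $\mathsf M_1$ gives $\mathsf M\,\mathsf M^{\rm adj}=\bD_0$. We take for $M_k^{\rm adj}$ the matrix $\mathsf M^{\rm adj}$ acting on the copy of $V$ at $u_k$. Its leading term, its pole orders and its invariance are clear from the definition.

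Put $t=w-u_k$ and $P_j=P_{j,u_k}$. We claim that on tensors antisymmetric in $I$,
\begin{equation}\label{expand}
\prod_{j\in I}\bigl(\mathsf M_j-t^{-1}P_j\bigr)=\mathsf M_I-t^{-1}\sum_{j\in I}P_j\,\mathsf M_{I\setminus j}.
\end{equation}
We use induction on $|I|$. Multiply (\ref{expand}) on the left by $\mathsf M_l-t^{-1}P_l$ with $l\notin I$, and use $\mathsf M_lt^{-1}=t^{-1}\mathsf M_l-t^{-2}$. We obtain the formula for $I\cup l$, plus the term
$$t^{-2}\sum_{j\in I}(1+P_l)P_j\,\mathsf M_{I\setminus j}=t^{-2}\sum_{j\in I}P_j\,\mathsf M_{I\setminus j}\,(1+P_{jl}).$$
This term vanishes on tensors antisymmetric in $I\cup l$.

Apply (\ref{expand}) with $I=\{1,\dots,N\}$ to $\omega\otimes f$. The term $j>1$ of the sum is $-P_{1j}$ times the term $j=1$. Moreover, $(1-\sum_{j>1}P_{1j})(e_{c'}\otimes\omega_c)=\delta_{cc'}\,\omega$. So the sum equals $\omega\otimes M_k^{\rm adj}f$. Therefore
$$\bD=\bD_0-t^{-1}M_k^{\rm adj}=(M_k-t^{-1})M_k^{\rm adj}=t\,M_k\,t^{-1}M_k^{\rm adj},$$
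which proves Lemma \ref{fact}.

\end{document}
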